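# Real analytic foliated bundles which bound only smoothly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the inclusion of the group of real analytic diffeomorphisms of the closed interval into the group of smooth ones is not a homology isomorphism. It is bijective on $H_1$, but its kernel on $H_2$ has the rank of the continuum. The same holds for the kernel on $H_2$ for the circle with at least two marked points. Thus there are real analytic foliated bundles over surfaces which bound smoothly, while no non-zero multiple of them bounds analytically. They are detected by a new characteristic class, which pairs the Taylor series of the holonomy along two different compact leaves.

## 1. Introduction

Real analytic foliations of codimension one differ sharply from smooth ones in homotopy. Haefliger [Ha] proved that $B\overline\Gamma_1^\omega$ is a $K(\pi,1)$ space, whereas $B\overline\Gamma_1^\infty$ is $2$-connected by the work of Mather and Thurston [M1, T2].

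In homology, the two categories have agreed wherever they could be compared. Herman [He] proved that $\mathrm{Diff}^\omega_+S^1$ is perfect, like its smooth counterpart, and Tsuboi [Ts] extended this to many manifolds. Thurston [T1] showed that the Godbillon–Vey invariant takes all real values in both categories. Recently Kitano, Mitsumatsu and Morita [KMM2] lifted Tsuboi's direct summand $\mathbb R\subset H_3(B\overline\Gamma^\infty_1)$ to $H_3(B\overline\Gamma_1^\omega)$.

These authors ask whether $H_2(\mathrm{Diff}^\omega_+S^1)$ is $\mathbb Z\oplus\mathbb R$. In [KMM1] they also point out that it is unknown whether $B\overline\Gamma_1^\omega\to B\overline\Gamma_1^\infty$ is a homology isomorphism. Behind both problems is the question of whether analyticity can be seen by homology at all. To our knowledge, no compact manifold was known whose analytic and smooth diffeomorphism groups have different homology.

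In this paper we show that the closed interval is such a manifold, and that the first difference occurs in degree two. In the smooth category, modifications of a cycle at the two ends of the interval do not interact in homology. We construct a characteristic class which shows that in the analytic category they do.

The class is modelled on the map $d\log:K_2(\mathbb R)\to\Omega^2_{\mathbb R/\mathbb Q}$ and on Goldman's cup product pairing [Go]. In place of an invariant bilinear form it uses the uniqueness of free division rings of fractions, due to Hughes [Hu] and Gräter [Gr]. Uncompleted tensor products of power series were used earlier by Ivanov and Mikhailov [IM] to detect large second homology groups of free pro-$p$ groups.

**Convention.** All groups are discrete, and homology is integral. We write $[g,h]=ghg^{-1}h^{-1}$, and $\partial(g,h)=(h)-(gh)+(g)$ in the bar complex.

## 2. Statement of the main results

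Let $I=[0,1]$, and put $G^\omega=\mathrm{Diff}^\omega_+I$ and $G^\infty=\mathrm{Diff}^\infty_+I$.

**Theorem 2.1.** *The homomorphism $H_1(G^\omega)\to H_1(G^\infty)$ is an isomorphism, and both groups are isomorphic to $\mathbb R^2$. The kernel of*
$$H_2(G^\omega)\longrightarrow H_2(G^\infty)$$
*contains a free abelian group of rank $2^{\aleph_0}$.*

The second assertion has the following more precise form.

**Theorem 2.2.** *There is a free abelian subgroup $L\subset H_2(G^\omega)$ of rank $2^{\aleph_0}$ with the following properties.*

1. *$L$ vanishes in $H_2(G^\infty)$.*
2. *$L$ vanishes in the second homology of the group of analytic germs at $0$, and likewise at $1$.*
3. *Let $G^\omega\subset\Gamma\subset G^\infty$ be a group in which no element is infinitely tangent to the identity at exactly one end of $I$. Then $L$ injects into $H_2(\Gamma)$.*

Property 3 applies, for example, to the diffeomorphism group of a quasi-analytic class. Since $H_2$ of a group is its two-dimensional oriented bordism group, we obtain the following.

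**Corollary 2.3.** *There are real analytic foliated $I$-bundles over closed oriented surfaces which bound smooth foliated $I$-bundles over compact oriented $3$-manifolds, but of which no non-zero multiple bounds a real analytic one. They fall into $2^{\aleph_0}$ linearly independent analytic cobordism classes.*

For a finite set $P\subset S^1$, let $\mathrm{Diff}^r_+(S^1,P)$ be the group of orientation preserving $C^r$ diffeomorphisms fixing each point of $P$.

**Theorem 2.4.** *If $P$ has at least two points, the kernel of*
$$H_2(\mathrm{Diff}^\omega_+(S^1,P))\longrightarrow H_2(\mathrm{Diff}^\infty_+(S^1,P))$$
*contains a free abelian group of rank $2^{\aleph_0}$.*

**Remark 2.5.** Our invariant needs two fixed points. We do not settle the problems for the unmarked circle or for $B\overline\Gamma_1^\omega$. Theorem 2.4 gives explicit candidates for a counterexample to the first of them (see §8).

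## 3. Strategy

Let $\widehat G$ be the group of formal series $\lambda x+\cdots$ with real coefficients and $\lambda>0$, under composition. Define $j_0,j_1:G^\infty\to\widehat G$ by taking the Taylor series at $0$ of $f(x)$ and of $1-f(1-x)$. Both are injective on $G^\omega$.

Put
$$\pi_0(x)=x^2,\qquad \pi_1(x)=1-(1-x)^2,\qquad \psi_i(f)=\pi_i^{-1}f\pi_i .$$
If $f(x)=xu(x)$, then $\psi_0(f)(x)=x\sqrt{u(x^2)}$. Hence $\psi_0$, and by symmetry $\psi_1$, is an endomorphism of both $G^\omega$ and $G^\infty$. These are branched analogues of the endomorphisms $\varphi_n$ used in [KMM2].

Define $\psi:\widehat G\to\widehat G$ by $\psi(f)(x)=\sqrt{f(x^2)}$, and let $\varpi=2x-x^2\in\widehat G$. Then
$$j_i(\psi_if)=\psi(j_if),\qquad j_i(\psi_{1-i}f)=\varpi^{-1}(j_if)\,\varpi. \tag{3.1}$$

On chains and on homology we consider the operator
$$\Theta=(2\psi_0-1)(\psi_0-1)(\psi_1-1)=2\psi_0^2\psi_1-3\psi_0\psi_1+\psi_1-2\psi_0^2+3\psi_0-1. \tag{3.2}$$
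We shall see that $\Theta$ annihilates $H_2(G^\infty)$, because smooth cycles can be cut into pieces each of which avoids one end. So the task is to show that $\Theta$ has a large image in $H_2(G^\omega)$.

In §4 we embed $\mathbb R[\widehat G]$ in a division ring of operators. The two embeddings $j_0,j_1$ of $G^\omega$ then generate isomorphic division rings. In §5 this allows us to pair a cocycle at $0$ with a cocycle at $1$. In §6 we show that analytic diffeomorphisms near the identity and tangent to it at both ends are products of two commutators. This provides cycles with generic Taylor series at both ends, on which we evaluate the pairing in §7.

## 4. Preliminary on division rings of fractions

Let $\Gamma$ be a bi-ordered group. A *convex jump* is a pair $C'\subsetneq C$ of convex subgroups with no convex subgroup strictly between them. In that case $C'$ is normal in $C$.

Let $D$ be a division ring which contains $\mathbb R[\Gamma]$ and is generated by it. One calls $D$ *free* with respect to the order if, for every convex jump, elements of $C$ from distinct cosets of $C'$ are left linearly independent over the division ring generated by $\mathbb R[C']$. Since $C'$ is normal in $C$, this is equivalent to right linear independence.

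We use Gräter's form of the uniqueness theorem of Hughes. It holds for all Conradian left orders, and in particular for bi-orders.

**Theorem 4.1** ([Gr], see also [Hu]). *Let $D_0$ and $D_1$ be free with respect to two, possibly different, bi-orders of $\Gamma$. Then the identity of $\mathbb R[\Gamma]$ extends to an isomorphism $D_0\cong D_1$.*

We now construct such rings. Let $E$ be the field of quotients of the exponential polynomials $\sum p_i(\theta)\lambda_i^\theta$, where $p_i\in\mathbb R[\theta]$ and $\lambda_i>0$. A non-zero element of $E$ has finitely many real zeros and poles.

Let $S$ be the set of series
$$\sigma=\sum_{j\ge l}x^ja_j(\theta)\qquad(l\in\mathbb Z,\ a_j\in E)$$
for which there is a half-line $[n_0,\infty)$ containing no pole of any $a_j$. We multiply by the rule $a(\theta)x=xa(\theta+1)$. One should think of $\theta$ as $x\,d/dx$, so that $x^ja(\theta)$ sends $x^n$ to $a(n)x^{n+j}$.

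**Lemma 4.2.** *$S$ is a division ring.*

*Proof.* It is clearly a ring. If $a_l\neq0$, write $\sigma=(1-y)x^la_l(\theta)$, where $y\in S$ involves only positive powers of $x$. The coefficients of $\sum_i y^i$ are finite sums of products of non-negative shifts of coefficients of $y$. They therefore have no poles on a common half-line, so $1-y$ is invertible in $S$. ∎

The group $\widehat G$ acts on formal vector fields by $f_*v=(f'v)\circ f^{-1}$. Put $g=f^{-1}=\lambda x(1+\varepsilon(x))$ with $\varepsilon(0)=0$. Then $f_*(x^n)=g^n/g'$, and hence
$$f_*=\Big(\frac1{g'}\sum_{i\ge0}\varepsilon^i\binom{\theta}{i}\Big)\lambda^\theta\ \in S. \tag{4.1}$$
This defines a homomorphism $\widehat G\to S^\times$. Omitting the factor $1/g'$ shows that $v\mapsto v\circ f^{-1}$ is also given by a unit of $S$.

Order $\widehat G$ by declaring $f<g$ if the first non-zero coefficient of $g-f$ is positive. This is a bi-order. Put $\widehat G_0=\widehat G$, and $\widehat G_k=\{x+O(x^{k+1})\}$ for $k\geq1$. Each quotient $\widehat G_k/\widehat G_{k+1}$ is archimedean. So the convex jumps of a subgroup $\Gamma$ are among the pairs $\Gamma\cap\widehat G_{k+1}\subset\Gamma\cap\widehat G_k$.

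**Proposition 4.3.** *For every subgroup $\Gamma\subset\widehat G$, the map $\mathbb R[\Gamma]\to S$ is injective, and the division ring generated by its image is free with respect to this order.*

*Proof.* For $k\ge1$, let $A_k\subset S$ be the ring of series $\sum_{j\ge0}x^jp_j(\theta)$, where $p_j$ is a polynomial of degree at most $j/k$. It is complete for the filtration by $j$. Its associated graded ring is the Ore extension of $\mathbb R[x]$ by $u=x^k\theta$, with $ux-xu=x^{k+1}$. Hence $A_k$ is a Noetherian domain, and so an Ore domain (see [MR]). By (4.1), $\widehat G_k\subset A_k$.

Let $k\geq0$, and let $f_1,\dots,f_m\in\widehat G_k$ lie in distinct cosets of $\widehat G_{k+1}$. We claim that they are left independent over the division ring of fractions of $A_{k+1}$. After clearing denominators, we have to exclude a relation
$$\sum_i a_i\,(f_i)_*=0\qquad(0\ne a_i\in A_{k+1}). \tag{4.2}$$

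Suppose first that $k=0$. By (4.1), $(f_i)_*=u_i\lambda_i^\theta$ with $0\neq u_i\in A_1$ and distinct $\lambda_i$. The functions $\lambda_i^\theta$ are linearly independent over $\mathbb R[\theta]$. Comparing coefficients of powers of $x$ in (4.2) gives $a_iu_i=0$, which is impossible.

Now let $k\ge1$. Give $x^j\theta^l\in A_k$ the weight $j-kl\geq0$. Commuting $\theta$ past a power of $x$ produces only terms of higher weight. So lowest weight parts multiply as in the commutative ring $\mathbb R[[u]][x]$.

Write $f_i^{-1}=x+c_ix^{k+1}+\cdots$. The $c_i$ are distinct, and by (4.1) the lowest weight part of $(f_i)_*$ is $e^{c_iu}$. A monomial $x^j\theta^l$ of $A_{k+1}$ has weight at least $l$. Hence the lowest weight part of $a_i$ is $x^{w_i}p_i(u)$, with $p_i$ a non-zero *polynomial*. The lowest weight part of (4.2) is therefore a non-trivial relation $\sum p_i(u)e^{c_iu}=0$, which is impossible. This proves the claim.

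Suppose that there is a non-trivial real linear relation among elements of $\widehat G$, and take a shortest one. After a translation its support contains the identity, and lies in some $\widehat G_k$ but not in $\widehat G_{k+1}$. The claim splits it into shorter relations, a contradiction. This proves injectivity, and freeness is then a consequence of the claim. ∎

## 5. A characteristic class linking two fixed points

Let $\Omega$ be the real vector space of Kähler differentials of $\mathbb R$ over $\mathbb Q$, and let $d:\mathbb R\to\Omega$ be the universal derivation. Algebraically independent numbers have linearly independent differentials. If $a$ is algebraic over $\mathbb Q(b_1,\dots,b_n)$, then $da$ is in the span of the $db_i$.

Put
$$M=\Omega[[x]]\big/\{\text{series whose coefficients span a finite-dimensional space}\}.$$
Every class has representatives vanishing to arbitrarily high order. Hence the rule
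$$x^ja(\theta)\cdot\omega x^n=a(n)\,\omega x^{n+j}$$
makes $M$ a left vector space over $S$.

For $f\in\widehat G$, let $df\in\Omega[[x]]$ be obtained by applying $d$ to each coefficient, and set
$$\xi(f)=(df)\circ f^{-1}\in M .$$
The chain rule $d(f\circ g)=(df)\circ g+(f'\circ g)\,dg$ gives
$$\xi(fg)=\xi(f)+f_*\xi(g).$$
Note that $\xi(f)$ and $df$ differ by a unit of $S$.

Now let $\Gamma$ be a group with two homomorphisms $\rho_0,\rho_1:\Gamma\to\widehat G$ **having the same kernel**. Dividing by that kernel, we assume both are injective. Let $D\subset S$ be the division ring generated by $\mathbb R$ and $\rho_1(\Gamma)$. Then $M$ is a left $D$-vector space.

The map $g\mapsto\rho_0(g)_*^{-1}$ embeds $\mathbb R[\Gamma]$ in the opposite ring $S^{\mathrm{op}}$. By Proposition 4.3, the division ring which it generates is free for the order pulled back by $\rho_0$. Likewise $D$ is free for the order pulled back by $\rho_1$. By Theorem 4.1 the embedding extends to a homomorphism $D\to S^{\mathrm{op}}$.

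Thus $M$ is also a right $D$-vector space, with $m\cdot g=\rho_0(g)_*^{-1}m$, and we can form $M\otimes_DM$. We let $\Gamma$ act on the first factor through $\rho_0$ and on the second through $\rho_1$. Then
$$gm\otimes gm'=m\otimes m'. \tag{5.1}$$

**Definition 5.1.** Put $\xi_i=\xi\circ\rho_i$, and
$$r(g,h)=\xi_0(g)\otimes g\,\xi_1(h)\in M\otimes_DM .$$

This is the cup product of two $1$-cocycles. By (5.1) it is a $2$-cocycle with trivial coefficients, so it defines a homomorphism
$$r:H_2(\Gamma)\longrightarrow M\otimes_DM .$$
The hypothesis on the kernels holds for $(G^\omega,j_0,j_1)$ by analytic continuation. It fails for $G^\infty$.

To see that a tensor is non-zero we shall use its *rank*, the least number of pure tensors with that sum. Suppose that $u_1,\dots,u_n$ and $u'_1,\dots,u'_n$ are independent over $D$, and that $(\gamma_{li})$ is an invertible matrix over $D$. Then $\sum u_l\otimes\gamma_{li}u_i'$ has rank $n$.

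## 6. Commutators in the real analytic group

Germs can be written as commutators by Koenigs linearization; this is how surface groups of germs are constructed in [CCGS]. On the whole interval, the linearizations at the two ends need not match. Their mismatch is known as the Mather invariant. We remove it by a fixed point argument, in the spirit of Mather's proof of perfectness [M2].

**Proposition 6.1.** *For every complex neighbourhood $U$ of $I$ there is $\delta>0$ with the following property. Suppose that $c\in G^\omega$ satisfies $c'(0)=c'(1)=1$, and extends to a holomorphic map on $U$ which is $\delta$-close to the identity. Then $c$ is a product of two commutators in $G^\omega$.*

*Proof.* We use the coordinate $y=x/(1-x)$, in which $I=[0,\infty]$ lies in the Riemann sphere, and also $w=\log y$. Closeness of maps of the sphere refers to the spherical metric. Put
$$U_\eta=\{|\arg y|<\eta\}\cup\{|y|<\eta\}\cup\{|y|>1/\eta\},\qquad \Sigma_\eta=\{|\mathrm{Im}\,w|<\eta\}.$$

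Choose $b\in G^\omega$ which fixes $y=1$ with derivative $1/10$. Take $\eta$ so small that $\overline U_{4\eta}\subset U$ and $b$ is univalent near $\overline U_{4\eta}$. Since $4/10<1/2$, we may also assume that the compact set $Z=b(\overline U_{4\eta})$ meets the circle $|y|=1$ only inside the square
$$R=\{|\mathrm{Re}\,w|<\eta/2,\ |\mathrm{Im}\,w|<\eta/2\}.$$
Fix a smooth real function $\chi$ with compact support in $\Sigma_\eta$, equal to $1$ on $R$ and invariant under complex conjugation.

Let $T(w)=w+\tau$. We shall choose first $\tau>0$ small, and then $\delta$ much smaller than $\tau$. Constants $C$ are independent of both.

Let $X$ be the set of holomorphic functions $\nu$ on $\Sigma_\eta$ which are real on $\mathbb R$, commute with $T$, and satisfy $|\nu(w)-w|\le\delta$. It is convex, and compact for locally uniform convergence. We define a map $\Phi:X\to X$ in two steps.

*First step: a diffeomorphism with Mather invariant $\nu$.* The map $\tilde\nu(w)=w+\chi(w)(\nu(w)-w)$ extends by the identity to a diffeomorphism of the sphere. By Cauchy's estimate it is $C\delta$-close to the identity in the $C^1$ sense.

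Let $\alpha$ be the quasiconformal homeomorphism fixing $0,1,\infty$ whose Beltrami coefficient is that of $\tilde\nu$ on $|y|>1$, and zero elsewhere. By the theorem of Ahlfors and Bers [AB], $\alpha$ exists, is unique, depends continuously on $\nu$, and is $C\delta$-close to the identity. By uniqueness it commutes with complex conjugation.

Put $\beta=\alpha\tilde\nu^{-1}$. Then

- $\alpha$ is conformal on $\{|y|<1\}\cup R$;
- $\beta$ is conformal on $\tilde\nu(\{|y|>1\}\cup R)$;
- $\alpha=\beta\nu$ on $R$.

Define
$$f=\alpha T\alpha^{-1}\ \text{ near } Z\cap\{|y|\le1\},\qquad f=\beta T\beta^{-1}\ \text{ near } Z\cap\{|y|\ge1\}.$$
For small $\tau$ and $\delta$, both expressions are holomorphic on fixed neighbourhoods of these sets. They agree near the intersection of the two sets because $\nu T=T\nu$. Hence $f\in G^\omega$. The element $e=fT^{-1}$ is holomorphic near $Z$, is $C\delta$-close to the identity there, and has derivative $1$ at both ends of $I$.

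*Second step: a new Mather invariant.* Put
$$e_1=c\,b^{-1}eb,\qquad F=e_1T .$$
The map $e_1$ is holomorphic on $U_{3\eta}$, is $C\delta$-close to the identity, and is tangent to the identity at $0$ and $\infty$. By the Schwarz lemma,
$$|e_1(w)-w|\le C\delta\,e^{-|\mathrm{Re}\,w|}\quad\text{on }\Sigma_{5\eta/2}.$$
Since $\delta\ll\tau$, the map $F$ increases $\mathrm{Re}\,w$ by at least $\tau/2$. So the sum of these errors along any orbit segment is at most $C\delta/\tau$. In particular, orbits starting in $\Sigma_{2\eta}$ stay in $\Sigma_{5\eta/2}$.

The limits
$$\phi_-=\lim F^nT^{-n},\qquad \phi_+=\lim F^{-n}T^n$$
are the Koenigs linearizations of $F$ at the two ends. They are analytic diffeomorphisms of $[0,\infty)$ and $(0,\infty]$, respectively, and they conjugate $T$ to $F$. The map
$$\mu=\phi_+^{-1}\phi_-=\lim T^{-n}F^{2n}T^{-n}$$
is holomorphic on $\Sigma_{2\eta}$, commutes with $T$, and satisfies $|\mu(w)-w|\le C\delta/\tau$. The limit is locally uniform in $w$ and uniform in $\nu$, so $\mu$ depends continuously on $\nu$.

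Expand the $\tau$-periodic function $\mu(w)-w$ in a Fourier series, and let $\kappa\in\mathbb R$ be its constant term. The $k$-th coefficient is at most $C\delta\tau^{-1}e^{-4\pi|k|\eta/\tau}$. Therefore
$$|\mu(w)-w-\kappa|\le C\delta\,\tau^{-1}e^{-2\pi\eta/\tau}\quad\text{on }\Sigma_\eta .$$
Choose $\tau$ so that $C\tau^{-1}e^{-2\pi\eta/\tau}\le1$, and then choose $\delta$. Now $\Phi(\nu)=\mu-\kappa$ defines a continuous map $X\to X$.

*Conclusion.* By the Schauder–Tychonoff theorem, $\Phi$ has a fixed point $\nu$. Write $T_\kappa(w)=w+\kappa$, so that $\phi_-=\phi_+T_\kappa\nu$. Then $\phi_-\alpha^{-1}$ and $\phi_+T_\kappa\beta^{-1}$ agree near $y=1$. Using the first for $y\le1$ and the second for $y\ge1$, we obtain $h\in G^\omega$ with $hfh^{-1}=F$. Since $F=c\,b^{-1}ebT$ and $e=fT^{-1}$, this gives
$$c=[h,f]\,[e,b^{-1}].\qquad∎$$

**Corollary 6.2.** *The map $f\mapsto(\log f'(0),\log f'(1))$ induces an isomorphism $H_1(G^\omega)\cong\mathbb R^2$.*

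*Proof.* The map is clearly surjective. Let $c$ be in its kernel, and put $c_u=(1-u)\,\mathrm{id}+uc$ for $0\le u\le1$. These elements lie in the kernel and are univalent on a common neighbourhood of $I$. When $|u-u'|$ is small, Proposition 6.1 applies to $c_{u'}c_u^{-1}$. Hence $c$ is a product of commutators. ∎

## 7. Proof of Theorems 2.1 and 2.2

### The smooth group

We use two classical facts. The group $\mathrm{Diff}^\infty_c\mathbb R$ is perfect [T2, M2]. A smooth germ at $0$ with positive derivative different from $1$ is smoothly conjugate to its linear part [St].

Let $\mathcal G$ be the group of germs at $0$ of elements of $G^\infty$. Every germ is a quotient of two germs of the above kind. So the logarithm of the derivative gives $H_1(\mathcal G)\cong\mathbb R$.

**Proposition 7.1.** *The logarithms of the derivatives at the ends give $H_1(G^\infty)\cong\mathbb R^2$, and $\Theta$ annihilates $H_2(G^\infty)$.*

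The first assertion goes back to Fukui [F].

*Proof.* Let $K\cong\mathrm{Diff}_c^\infty\mathbb R$ be the subgroup of elements equal to the identity near both ends. We have an exact sequence
$$1\to K\to G^\infty\to\mathcal G\times\mathcal G\to1 .$$
Since $H_1(K)=0$, the Hochschild–Serre spectral sequence gives the first assertion, together with an exact sequence
$$H_2(K)\to H_2(G^\infty)\to H_2(\mathcal G\times\mathcal G)\to0 .$$

Let $G_-$ and $G_+$ be the subgroups of elements with compact support in $[0,\frac12)$ and in $(\frac12,1]$. Each is an extension of $\mathcal G$ by a perfect group. Hence $H_1(G_\pm)\cong H_1(\mathcal G)$, and $H_2(G_\pm)\to H_2(\mathcal G)$ is onto. It follows that $H_2(G^\infty)$ is generated by the images of $H_2(K)$ and of
$$H_2(G_-\times G_+)=H_2(G_-)\oplus H_2(G_+)\oplus\big(H_1(G_-)\otimes H_1(G_+)\big).$$

We may replace $\pi_i$ by any homeomorphism which agrees with it near the end $i$ and is a smooth diffeomorphism elsewhere. This changes $\psi_i$ by an inner automorphism, and so does not change its action on homology. In particular we may take $\pi_i$ to be supported arbitrarily close to $i$.

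Every cycle of $K$ is supported away from $1$, so $\psi_1-1$ kills the image of $H_2(K)$. With such choices, $\psi_0$ acts on $G_-\times G_+$ through the first factor only, and $\psi_1$ through the second only. Thus $\psi_1-1$ kills $H_2(G_-)$, and $\psi_0-1$ kills $H_2(G_+)$. Finally, $\psi_0$ halves $\log f'(0)$, so $2\psi_0-1$ kills $H_1(G_-)\otimes H_1(G_+)$. The operators commute on $H_2(G_-\times G_+)$, and the result follows. ∎

### The cycles

Let $\Lambda$ be a set of cardinality $2^{\aleph_0}$. Choose real numbers
$$p_{\lambda,i,n},\ q_{\lambda,i,n}\qquad(\lambda\in\Lambda,\ 1\le i\le43,\ n\ge2)$$
which are algebraically independent over $\mathbb Q$. After multiplying them by non-zero rationals, we may assume that their absolute values are at most $\epsilon/n!$, with $\epsilon$ as small as we wish. Put
$$a_{\lambda,i}(x)=x+\sum_{n\ge2}\big(p_{\lambda,i,n}\,x+q_{\lambda,i,n}(1-x)\big)\,x^n(1-x)^n,\qquad t(x)=\frac{2x}{1+x}.$$
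For small $\epsilon$ these are elements of $G^\omega$. The coefficient of $x^n$ in $j_0a_{\lambda,i}$ is $q_{\lambda,i,n}$, and in $j_1a_{\lambda,i}$ it is $-p_{\lambda,i,n}$, in both cases up to a rational combination of parameters with smaller $n$.

Fix $\lambda$ and omit it from the notation. Put $c_i=[a_i,t]$ and $c=c_1\cdots c_{43}$. For small $\epsilon$, Proposition 6.1 applies to $c$, so that
$$c=[g_1,g_2]\,[g_3,g_4]\qquad(g_l\in G^\omega).$$
We need no information about the $g_l$.

The chain $\langle g,h\rangle=(g,h)-(h,g)-([g,h],hg)$ has boundary $-([g,h])$. Hence both of the chains
$$z'=\sum_{i=1}^{43}\langle a_i,t\rangle+\sum_{i=2}^{43}(c_1\cdots c_{i-1},\,c_i),$$
$$z''=\langle g_1,g_2\rangle+\langle g_3,g_4\rangle+([g_1,g_2],[g_3,g_4])$$
have boundary $-(c)$. Thus $z_\lambda=z'_\lambda-z''_\lambda$ is a $2$-cycle of $G^\omega$. It comes from a surface of genus $45$. Observe that $z''_\lambda$ consists of seven simplices.

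### Evaluation of the characteristic class

For a real number $N$, let $\Omega_N\subset\Omega$ be the span of all $dp_{\lambda,i,n}$ and $dq_{\lambda,i,n}$ with $n\le N$. For $k\ge0$, let $M_k\subset M$ consist of the classes of series $\sum\omega_mx^m$ such that, for some constant $C$,
$$\omega_m\in\Omega_{2^{-k}m+C}\quad\text{for all }m .$$
This is an $S$-subspace of $M$.

Say that $f\in\widehat G$ has *level $k$* if, for some $C$ and all $m$, its coefficient of $x^m$ is algebraic over the field generated by the parameters with $n\le2^{-k}m+C$. The elements of level $k$ form a subgroup which contains all series with rational coefficients. If $f$ has level $k$, then $\xi(f)\in M_k$, and $\psi(f)$ has level $k+1$.

**Lemma 7.2.** *For each $k\ge0$, the elements $\xi(\psi^kj_0a_{\lambda,i})$, taken over all $\lambda$ and $i$, are linearly independent over $S$ in $M/M_{k+1}$. The same is true with $j_1$ in place of $j_0$.*

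*Proof.* We treat $j_0$; for $j_1$, replace $q$ by $-p$. It suffices to consider the series $\zeta_{\lambda,i}=d(\psi^kj_0a_{\lambda,i})$.

Put $m_n=2^k(n-1)+1$. By the formula $\psi^kf(x)=f(x^{2^k})^{1/2^k}$, the coefficient of $x^{m_n}$ in $\zeta_{\lambda,i}$ is $2^{-k}dq_{\lambda,i,n}$ modulo $\Omega_{n-1}$. All earlier coefficients lie in $\Omega_{n-1}$.

Consider a finite non-trivial combination $\zeta=\sum\sigma_{\lambda,i}\zeta_{\lambda,i}$ with $\sigma_{\lambda,i}\in S$. Let $x^l$ be the lowest power of $x$ occurring in any $\sigma_{\lambda,i}$, and let $e_{\lambda,i}\in E$ be its coefficient in $\sigma_{\lambda,i}$. For large $n$, the coefficient of $x^{m_n+l}$ in $\zeta$ is
$$2^{-k}\sum e_{\lambda,i}(m_n)\,dq_{\lambda,i,n}\quad\text{modulo }\Omega_{n-1}.$$
Some $e_{\lambda,i}$ is non-zero and has only finitely many zeros. So for large $n$ this coefficient lies in $\Omega_n$ but not in $\Omega_{n-1}$.

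If the class of $\zeta$ belonged to $M_{k+1}$, the same coefficient would lie in $\Omega_{n/2+C}+V$, for a fixed finite-dimensional space $V$. The intersection of $V$ with $\bigcup_N\Omega_N$ lies in a single $\Omega_N$. The coefficient would therefore lie in $\Omega_{n-1}$ for large $n$, a contradiction. ∎

**Proposition 7.3.** *Let $\iota:G^\omega\to\Gamma$ be a homomorphism, and let $\rho_0,\rho_1:\Gamma\to\widehat G$ have the same kernel. Suppose that, for some $k\ge0$,*
$$\rho_0\iota=\psi^kj_0,\qquad\rho_1\iota=\psi^kj_1 .$$
*Then the classes $\iota_*\Theta[z_\lambda]\in H_2(\Gamma)$, for $\lambda\in\Lambda$, are linearly independent over $\mathbb Z$.*

*Proof.* We omit $\iota$ from the notation. Put $\overline M=M/M_{k+1}$, and let $\bar r$ be the cocycle $r$ followed by the projection to $\overline M\otimes_D\overline M$.

We first compute $r(z')$ for a fixed $\lambda$. The series $\rho_0(t)$ and $\rho_1(t)$ have algebraic coefficients, so $\xi_0(t)=\xi_1(t)=0$. Put $s_i=a_ita_i^{-1}=c_it$. The cocycle rule gives
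$$\xi_0(c_i)=(1-s_i)\xi_0(a_i),\qquad \xi_1(c_i)=(1-s_i)\xi_1(a_i).$$
Using (5.1), we find
$$r\langle a_i,t\rangle=-(1-s_i)\xi_0(a_i)\otimes s_i\,\xi_1(a_i)=\xi_0(a_i)\otimes(1-s_i)\,\xi_1(a_i).$$
In $r(c_1\cdots c_{i-1},c_i)$, the first factor involves only the $\xi_0(a_l)$ with $l<i$, and the second only $\xi_1(a_i)$. Therefore
$$r(z')=\sum_{l\le i}\xi_0(a_l)\otimes\gamma_{li}\,\xi_1(a_i),\qquad\gamma_{li}\in D,\quad\gamma_{ii}=1-s_i\ne0. \tag{7.1}$$
The matrix $(\gamma_{li})$ is triangular with non-zero diagonal, and hence invertible.

Next, let $W$ be one of the five words other than $1$ in (3.2). By (3.1), there is an end, $0$ or $1$, at which the corresponding $\rho$ sends every entry of the chain $Wz'_\lambda$ to an element of level $k+1$. Hence $\bar r(Wz'_\lambda)=0$, and so
$$\bar r(\Theta z'_\lambda)=-\bar r(z'_\lambda).$$
On the other hand, $\Theta z''_\lambda$ is an integral combination of at most $6\cdot7=42$ simplices. So $\bar r(\Theta z''_\lambda)$ has rank at most $42$.

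Now let $Z=\sum n_\lambda\Theta z_\lambda$ have exactly $N\ge1$ non-zero integer coefficients. Then
$$\bar r(Z)=-\sum n_\lambda\,\bar r(z'_\lambda)-\sum n_\lambda\,\bar r(\Theta z''_\lambda).$$
Both $D$-module structures on $\overline M$ come from $S$, so Lemma 7.2 gives independence over $D$ in each factor. By (7.1), the first sum has rank $43N$. The second has rank at most $42N$. Hence $\bar r(Z)\ne0$, and $Z$ is not a boundary. ∎

*Proof of Theorem 2.2.* Let $L$ be generated by the classes $\Theta[z_\lambda]$. Apply Proposition 7.3 with $k=0$ and $\rho_i=j_i$. For $\Gamma=G^\omega$ it shows that $L$ is free of rank $2^{\aleph_0}$. For a general $\Gamma$ as in the statement, it gives property 3.

Property 1 follows from Proposition 7.1, since $\Theta$ commutes with the inclusion $G^\omega\subset G^\infty$.

For property 2, note that both $\psi_0$ and $\psi_1$ induce endomorphisms of the group of analytic germs at either end. At $0$ the endomorphism induced by $\psi_1$ is inner, and at $1$ the one induced by $\psi_0$ is inner. In each case one factor of $\Theta$ acts as zero on homology. ∎

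*Proof of Theorem 2.1.* The assertion on $H_1$ follows from Corollary 6.2 and Proposition 7.1. The assertion on $H_2$ is contained in Theorem 2.2. ∎

## 8. Proof of Theorem 2.4

Any two subsets of the circle with the same finite cardinality are related by an analytic diffeomorphism. So we may take $S^1=\mathbb R/N\pi\mathbb Z$ with $N$ large, and assume that
$$\{0,\pi/2\}\subset P\subset\tfrac\pi2\mathbb Z/N\pi\mathbb Z .$$

Consider the folding map $S^1\to I$ given by $\varphi\mapsto\sin^2\varphi$. Every $f\in G^\infty$ has a unique orientation preserving lift $\iota(f)$ which fixes the multiples of $\pi/2$. In the coordinate $u=\sin\varphi$ near $0$, the lift is
$$u\longmapsto u\sqrt{f(u^2)/u^2}.$$
The same formula, with $1-f(1-x)$ in place of $f$, holds in the coordinate $\cos\varphi$ near $\pi/2$. The other fold points are symmetric to these two. Hence we obtain compatible homomorphisms
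$$\iota:G^r\longrightarrow\mathrm{Diff}^r_+(S^1,P)\qquad(r=\omega,\infty).$$
By Theorem 2.2, $\iota_*L$ vanishes in $H_2(\mathrm{Diff}^\infty_+(S^1,P))$.

Let $\Gamma=\mathrm{Diff}_+^\omega(S^1,P)$, and let $\rho_0,\rho_1$ be the Taylor expansions at $0$ and $\pi/2$ in the above coordinates. They are injective, and $\rho_i\iota=\psi j_i$. Proposition 7.3 with $k=1$ shows that $\iota_*$ is injective on $L$. This completes the proof. ∎

The non-zero elements of $\iota_*L$ are represented by real analytic foliations of $\Sigma\times S^1$, with $\Sigma$ a closed surface, which are transverse to the circles and have marked compact leaves. They bound smoothly, so their Euler and Godbillon–Vey numbers vanish. If one of them bounds a real analytic foliated circle bundle, the two leaves through $0$ and $\pi/2$ cannot both extend to leaves which are sections of that bundle.

**Problem 8.1.** Determine whether $\iota_*L$ survives in $H_2(\mathrm{Diff}^\omega_+S^1)$. A single surviving class would show that the Euler and Godbillon–Vey classes do not give an isomorphism $H_2(\mathrm{Diff}^\omega_+S^1)\cong\mathbb Z\oplus\mathbb R$.

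**Problem 8.2.** Determine whether these foliations are non-zero in $H_3(B\overline\Gamma^\omega_1)$. They all vanish in $H_3(B\overline\Gamma_1^\infty)$.

## References

[AB] L. Ahlfors and L. Bers, *Riemann's mapping theorem for variable metrics*, Ann. of Math. 72 (1960).

[CCGS] S. Cantat, D. Cerveau, V. Guirardel and J. Souto, *Surface groups in the group of germs of analytic diffeomorphisms in one variable*, arXiv:1909.01581.

[F] K. Fukui, *Homologies of the group* $\mathrm{Diff}^\infty(\mathbb R^n,0)$ *and its subgroups*, J. Math. Kyoto Univ. 20 (1980).

[Go] W. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. 54 (1984).

[Gr] J. Gräter, *Free division rings of fractions of crossed products of groups with Conradian left-orders*, Forum Math. 32 (2020); arXiv:1910.07021.

[Ha] A. Haefliger, *Homotopy and integrability*, Lecture Notes in Math. 197 (1971).

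[He] M. Herman, *Sur le groupe des difféomorphismes $\mathbb R$-analytiques du tore*, Lecture Notes in Math. 484 (1975).

[Hu] I. Hughes, *Division rings of fractions for group rings*, Comm. Pure Appl. Math. 23 (1970).

[IM] S. O. Ivanov and R. Mikhailov, *On discrete homology of a free pro-$p$-group*, arXiv:1705.09131.

[KMM1] T. Kitano, Y. Mitsumatsu and S. Morita, *Remarks on flat $S^1$-bundles, $C^\infty$ vs $C^\omega$*, arXiv:2308.16414.

[KMM2] T. Kitano, Y. Mitsumatsu and S. Morita, *Real analytic lift of foliations of Thurston and Tsuboi*, arXiv:2606.01017.

[M1] J. Mather, *Integrability in codimension 1*, Comment. Math. Helv. 48 (1973).

[M2] J. Mather, *Commutators of diffeomorphisms*, Comment. Math. Helv. 49 (1974).

[MR] J. McConnell and J. Robson, *Noncommutative Noetherian Rings*, Amer. Math. Soc., 2001.

[St] S. Sternberg, *Local $C^n$ transformations of the real line*, Duke Math. J. 24 (1957).

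[T1] W. Thurston, *Noncobordant foliations of $S^3$*, Bull. Amer. Math. Soc. 78 (1972).

[T2] W. Thurston, *Foliations and groups of diffeomorphisms*, Bull. Amer. Math. Soc. 80 (1974).

[Ts] T. Tsuboi, *On the group of real analytic diffeomorphisms*, Ann. Sci. Éc. Norm. Supér. 42 (2009).
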